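\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Os}{\mathcal O}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\hi}{\mathrm{high}}
\newcommand{\lo}{\mathrm{low}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Beyond the Fujita and Kato type exponents]{Beyond the Fujita and Kato type exponents for semilinear $\sigma$-evolution equations with scale-invariant damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[u_{tt}+(-\Delta)^\sigma u+\frac{\mu}{1+t}u_t=|u|^p,\qquad t\ge0,\quad x\in\R^n,\]
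with $\sigma>1$, $\mu>0$ and small data in $L^1\cap L^2$. If $\sigma\ge3/2$, we determine the critical exponent for every $n$ and every $\mu$. It is the largest of three numbers: the known Fujita or Kato type exponent, a Strauss type exponent, and an exponent produced by the high frequencies of the data. Each of them is the largest for some parameters. Above the critical exponent, global solutions exist up to and including the energy critical power, and this upper bound is sharp. The same holds for $1<\sigma<3/2$ if $n\le3$ or $|\mu-1|\ge3-2\sigma$. In the remaining cases we bound the critical exponent from both sides.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
u_{tt}+(-\Delta)^\sigma u+\frac{\mu}{1+t}u_t=|u|^p,& t\ge0,\ x\in\R^n,\\
u(0,x)=0,\quad u_t(0,x)=u_1(x),
\end{cases}
\end{equation}
where $\sigma>1$, $\mu>0$, $p>1$ and $u_1$ is real valued. We ask for which $p$ all small data in $\A=L^1(\R^n)\cap L^2(\R^n)$ give global solutions.

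We first recall what happens without damping. For $\sigma=1$ and $n\ge2$ the threshold is the Strauss exponent \cite{J,S,GLS}. For $\sigma>1$ and $n\le2\sigma$, Ebert and Louren\c co \cite{EL} found the Kato type exponent $(n+\sigma)/[n-\sigma]_+$. D'Abbicco and Ebert \cite{DE} obtained the same exponent in low dimensions for a non-effective structural damping.

For the wave equation with damping $u_t$ the threshold is the Fujita exponent $1+2/n$ \cite{TY}. With the damping $\frac\mu{1+t}u_t$ this remains true for large $\mu$ \cite{D}, while a shifted Strauss exponent appears for small $\mu$ \cite{DLR,IS}.

Problem \eqref{CP} with $\sigma>1$ was studied by Ebert, Marques and Nunes do Nascimento \cite{EMN}. They found the exponent
\begin{equation}\label{pK}
p_K=1+\frac{2\sigma}{[n-\sigma+\sigma\nu]_+},\qquad \nu=\min\{\mu,1\},
\end{equation}
which is of Kato type for $\mu<1$ and of Fujita type for $\mu\ge1$. They obtained nonexistence for $p\le p_K$ and integer $\sigma$ (see also \cite{DL}). They proved global existence for $p>p_K$, in general with an upper bound on $p$, in two situations:
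\begin{itemize}
\item $n<\sigma$ and $\mu$ lies in a subinterval of $(1-\frac n\sigma,1)$;
\item $n<2\sigma$ and $\mu>\max\{1,\frac n\sigma+\frac{2n}{n+2\sigma}\}$.
\end{itemize}
The last bound was lowered to $\max\{1,\frac{4n}{n+2\sigma}\}$ in \cite{EMN2}. Recently Aslan and Ebert \cite{AE} covered all $p>p_K$ when $\sigma\ge2$, $n<2\sigma$ and $[1-\frac n\sigma]_+<\mu<\min\{1,2-\frac n\sigma\}$.

Our goal is to remove the restrictions on $n$, $\mu$ and $p$. It turns out that $p_K$ is not always critical, for two reasons. First, a wave of frequency one has size $t^{-(n+\mu)/2}$ on a region of diameter $t$, and its $p$-th power may have a larger integral than any global solution can have. Second, many small bumps in the data may spread over a very large ball in unit time, before the damping acts.

The first mechanism is akin to the one used by Miyazaki and Sobajima \cite{MS} to exclude scattering for Schr\"odinger equations. To obtain blow-up, we must also show that the nonlinearity cannot cancel the outgoing wave. Our existence proof extends the $L^{p+1}$ method of Strauss \cite{S} by adding Lebesgue norms adapted to the scaling.

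The paper is organized as follows:
\begin{itemize}
\item Section \ref{results} states the results and the cases left open;
\item Section \ref{linear} contains the linear estimates;
\item Section \ref{global} proves global existence;
\item Section \ref{test} proves nonexistence;
\item the Appendix contains notation, quoted results and the local theory.
\end{itemize}

\section{Main results}\label{results}

Throughout, $n\ge1$, $\sigma>1$ and $\mu>0$. We put
\[\kappa=\kappa(p)=\frac2{p-1}+1-\nu,\qquad p_E=\frac{n+2\sigma}{[n-2\sigma]_+}.\]
Thus $p>p_K$ means $\sigma\kappa<n$. We define $p_S$, $p_R$ and $p_*$ as the unique roots in $(1,\infty)$ of
\begin{align*}
p_S:&\quad \frac{n+\mu}2\,p=\sigma\kappa(p)+1+\nu,\\
p_R:&\quad \frac{n+2}2\,p=\sigma\kappa(p),\\
p_*:&\quad \frac{n+\mu}2=\frac2{p-1}+\frac{(\sigma-1)n}{\sigma(p+1)},
\end{align*}
and we set
\[p_c=\max\{p_K,p_S,p_R\}.\]
If $n>2\sigma$, then $\sigma\kappa(p_E)=\frac n2-\sigma\nu$ and $\frac n2(p_E-1)>1$, so $p_c<p_E$. The auxiliary exponent $p_*$ will play no role when
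\begin{equation}\label{H}
n\le3\qquad\text{or}\qquad 2\sigma+|\mu-1|\ge3 .
\end{equation}
Condition \eqref{H} holds in particular if $\sigma\ge3/2$ or $\mu\ge2$.

An \emph{energy solution} is a weak solution (see Section \ref{test}) in $C([0,T),H^\sigma)\cap C^1([0,T),L^2)$. If $p=p_E$, we also require it to lie in $L^{2(n+\sigma)/(n-2\sigma)}_{t,x}$ on compact time intervals.

\begin{theorem}\label{thmE}
Assume that
\[p>\max\{p_K,p_S\},\qquad p_R\le p\le p_E,\qquad p>p_*.\]
Then there is $\epsilon>0$ such that \eqref{CP} has a unique global energy solution whenever $\|u_1\|_{\A}\le\epsilon$.

The assumption $p>p_*$ follows from the other ones if \eqref{H} holds, and also if $p_S\le\max\{p_K,p_R\}$.
\end{theorem}

We turn to nonexistence. The main assertions below are (ii) and (iii). Part (i) is known for integer $\sigma$ \cite{DL,EMN}.

\begin{theorem}\label{thmN}\leavevmode
\begin{itemize}
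\item[(i)] If $p\le p_K$, $u_1\in L^1$ and $\int u_1\,dx>0$, there is no global weak solution.
\item[(ii)] If $p_K<p<p_c$, there are nonnegative $u_1\in C_c^\infty$, arbitrarily small in $\A$, whose energy solution is not global.
\item[(iii)] Assume \eqref{H} and $\max\{p_K,p_R\}<p<p_S$. For every nonzero $v_0\in\A$ and all sufficiently small $\epsilon>0$, the energy solution with $u_1=\epsilon v_0$ is not global.
\item[(iv)] If $p>p_E$, there are arbitrarily small $u_1\in\A$ with no local weak solution.
\end{itemize}
\end{theorem}

\begin{corollary}
Assume \eqref{H}. Then $p_c$ is the critical exponent of \eqref{CP}. More precisely, for $p\ne p_S$, all small data in $\A$ give global energy solutions if and only if
\[p>\max\{p_K,p_S\}\qquad\text{and}\qquad p_R\le p\le p_E.\]
\end{corollary}

\begin{remark}
Even without \eqref{H}, the two theorems show that $p_K$ is critical if and only if $p_c=p_K$. In particular, for $\mu\ge1$ the Fujita type exponent $1+2\sigma/n$ is critical if and only if
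\[\mu\ge\frac{n(n+4-2\sigma)}{n+2\sigma}\qquad\text{and}\qquad n^2\le2(\sigma+1)n+4\sigma .\]
If $p_R>\max\{p_K,p_S\}$, the critical power itself belongs to the existence range. The exponent $p_R$ is tied to the norm of $\A$, and we do not claim that it persists for data that are small in stronger norms.
\end{remark}

\begin{example}
Let $\sigma=2$. If $n=3$ and $\mu\ge1$, the exponent $7/3$ is critical exactly for $\mu\ge9/7$, whereas \cite{EMN2} requires $\mu>12/7$. For $n=3$ and $\mu=1$ the critical exponent is $1+\sqrt2$. For $n\ge8$ and $\mu\ge6$ it is
\[\frac12\Big(1+\sqrt{1+\tfrac{32}{n+2}}\Big)>1+\frac4n .\]
\end{example}

\begin{remark}
Two cases remain open, and both require $p_c=p_S>p_K$. The first is the single power $p=p_S$. The second is the interval $p_S<p\le p_*$, which can be nonempty only when \eqref{H} fails. For instance, $n=10$, $\sigma=1.1$ and $\mu=1$ give $p_S\approx1.3898$ and $p_*\approx1.3906$.
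\end{remark}

\section{$L^r-L^c$ estimates for solutions}\label{linear}

From now on we write $t$ in place of $1+t$, so that the data are given at $t=1$. Let
\[L=\partial_t^2+\tfrac\mu t\partial_t+(-\Delta)^\sigma,\qquad \omega=|\xi|^\sigma,\qquad\rho=\tfrac{1-\mu}2 .\]
Let $K(t,s)f$ be the solution of $Lu=0$ with $u(s)=0$ and $u_t(s)=f$. Its multiplier is (see \cite{W,EMN})
\[k(t,s,\omega)=\frac\pi2\,t^\rho s^{1-\rho}\big(J_{|\rho|}(s\omega)Y_{|\rho|}(t\omega)-Y_{|\rho|}(s\omega)J_{|\rho|}(t\omega)\big).\]
By scaling we shall only need $1\le s\le2$ and $t\ge s$, which we assume in this section. We write $m=\Os(B)$ if $|(\omega\partial_\omega)^jm|\le C_jB$ for all $j\ge0$. We split the frequencies into zones as in \cite{EMN} and use (A1) from the Appendix.

\subsection*{High frequencies} For $\omega\gtrsim1$,
\begin{equation}\label{z1}
k=\sum_\pm e^{\pm i(t-s)\omega}\,\Os(t^{-\mu/2}\omega^{-1}).
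\end{equation}

\subsection*{Low frequencies} Since $\rho+|\rho|=1-\nu$,
\begin{equation}\label{z2}
k=\sum_\pm e^{\pm it\omega}\,\Os\big(\omega^{\nu-1}(t\omega)^{-\mu/2}\big)\ \text{ if } t^{-1}\lesssim\omega\lesssim1,\qquad k=\Os(t^{1-\nu})\ \text{ if } t\omega\lesssim1.
\end{equation}
For $\mu=1$ both bounds carry an extra factor $1+|\ln\omega|$.

\subsection*{Short times} For $t\le4$ and $(t-s)\omega\lesssim1$,
\begin{equation}\label{z3}
k=\Os(t-s).
\end{equation}
Indeed, after rescaling $[s,t]$ to $[0,1]$, the function $k/(t-s)$ solves an ordinary differential equation with data $(0,1)$ and bounded coefficients, which depend smoothly on $(t-s)\omega$.

\medskip
Put $d=n/\sigma$ and
\[h(c)=n\Big(\frac1c-\frac12\Big),\quad \Lambda(r,c)=d\Big(\frac1r-\frac1c\Big),\quad\Gamma(r,c)=\max\{h(c),-h(r)\}.\]
Note that $\Gamma=h(c)$ if $r\le c'$.

\begin{lemma}\label{ker}
Let $\chi\in C_c^\infty(\R^n\setminus\{0\})$, $\lambda>0$, $\theta\in\R$ and $\Theta=1+|\theta|\lambda^\sigma$. A multiplier $m=\chi(\xi/\lambda)e^{i\theta\omega}\Os(1)$ satisfies, for all $N$ and $1\le r\le c\le\infty$,
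\[|\mathcal F^{-1}m(x)|\lesssim\lambda^n\Theta^{-n/2}\langle\lambda x/\Theta\rangle^{-N},\qquad\|m(D)\|_{r\to c}\lesssim\lambda^{\sigma\Lambda}\Theta^{\Gamma}.\]
\end{lemma}

\begin{proof}
Rescale to $\lambda=1$. The Hessian of $|\xi|^\sigma$ is nondegenerate, so stationary phase bounds the kernel by $C\Theta^{-n/2}$. For $|x|\gg\Theta$, integration by parts bounds it by $C_N|x|^{-N}$. This proves the first estimate.

Hence the operator norm is $O(\Theta^{n/2})$ on $L^1$ and on $L^\infty$, and $O(\Theta^{-n/2})$ from $L^1$ to $L^\infty$. It is $O(1)$ on $L^2$. Interpolation gives the second estimate.
\end{proof}

We call $(r,c)$ \emph{admissible} if $1\le r<c$ and $\Lambda+\Gamma<1$. This is the condition used in \cite{EL,DE}. A pair with $1\le r<c$ is admissible if
\begin{equation}\label{adm}
\text{(a) }\ r\le c'\text{ and }h(r)\le1,\qquad\text{or}\qquad\text{(b) }\ \Lambda<2\text{ and }\Gamma\le-1.
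\end{equation}
In case (a) this is because $\Lambda+\Gamma=\frac1\sigma h(r)+(1-\frac1\sigma)h(c)$.

Using dyadic projections $P_\lambda$, we set $K^{\hi}=\sum_{\lambda\ge1}P_\lambda K$ and $K^{\lo}=K-K^{\hi}$. By \eqref{z1} and Lemma \ref{ker},
\begin{equation}\label{dy}
\|P_\lambda K(t,s)\|_{r\to c}\lesssim t^{-\mu/2}\lambda^{\sigma(\Lambda-1)}\big(1+(t-s)\lambda^\sigma\big)^\Gamma,\qquad\lambda\gtrsim1 .
\end{equation}

\begin{proposition}\label{lin}\leavevmode
\begin{itemize}
\item[(i)] If $(r,c)$ is admissible and $t\le4$, then $\|K(t,s)\|_{r\to c}\lesssim(t-s)^{1-\Lambda}$.
\item[(ii)] If $(r,c)$ is admissible and $t\ge4$, then $\|K^{\hi}(t,s)\|_{r\to c}\lesssim t^{\Gamma-\mu/2}$.
\item[(iii)] If $1\le r<c$, then
\[\|K^{\lo}(t,s)\|_{r\to c}\lesssim\big(t^{\Gamma-\mu/2}+t^{1-\nu-\Lambda}\big)\ln^2(e+t).\]
The logarithm can be dropped if $\mu\ne1$ and the two exponents differ.
\item[(iv)] For small $\eta>0$, the target $L^c$ in (i)--(iii) may be replaced by the Besov space $B^\eta_c$, at the cost of a factor $(t-s)^{-\eta/\sigma}$ in (i).
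\item[(v)] If $n\ge3$ and $r_*=\frac{2n}{n+2}$, then $\|K^{\hi}(t,1)\|_{r_*\to r_*}\lesssim t^{1-\mu/2}$.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), the pieces with $(t-s)\lambda^\sigma\le1$ have norm $O((t-s)\lambda^{\sigma\Lambda})$ by \eqref{z3}, and the others obey \eqref{dy}. Both series are geometric and are dominated by the terms with $(t-s)\lambda^\sigma\approx1$. Summing \eqref{dy} gives (ii).

By \eqref{z2}, apart from the logarithm for $\mu=1$, the norm in (iii) is at most a constant times
\[\sum_{t\lambda^\sigma\le1}t^{1-\nu}\lambda^{\sigma\Lambda}+\sum_{t^{-1}<\lambda^\sigma<1}\lambda^{\sigma(\nu-1+\Lambda)}(t\lambda^\sigma)^{\Gamma-\mu/2}.\]
This gives (iii). Inserting a factor $1+\lambda^\eta$ in these series, with $\Lambda+\Gamma+\eta/\sigma<1$ in (i) and (ii), gives (iv).

For (v), Miyachi's theorem (A2) and scaling show that $\langle\theta\omega\rangle^{-1}e^{\pm i\theta\omega}$ is bounded on $L^{r_*}$ uniformly in $\theta=t-1$. By \eqref{z1}, the remaining factor is a Mikhlin multiplier of norm $O(t^{1-\mu/2})$.
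\end{proof}

\section{Proof of the global existence result}\label{global}

We solve
\begin{equation}\label{int}
u=u^{\lin}+Fu,\qquad u^{\lin}=K(t,1)u_1,\qquad Fu=\int_1^tK(t,s)|u(s)|^p\,ds,
\end{equation}
by the iteration $u^{(0)}=u^{\lin}$, $u^{(m+1)}=u^{\lin}+Fu^{(m)}$. The equation $Lu=|u|^p$ is invariant under
\[S_ju(t,x)=2^{2j/(p-1)}u(2^jt,2^{j/\sigma}x).\]
We measure $S_ju$, for $j\ge0$, on $I=[1,2]$. The times $s\in[2^k,2^{k+1}]$ contribute to $S_jFu$ the term
\begin{equation}\label{piece}
S_{j-k}\int_1^{\min\{t,2\}}K(t,s)|S_ku(s)|^p\,ds .
\end{equation}

Define
\[\beta(c)=\frac2{p-1}-\frac dc,\qquad g(c)=\frac\mu2-h(c)-\beta(c),\qquad q_0=\frac{dp}\kappa .\]
Then $\|S_ju(t)\|_c=2^{j\beta(c)}\|u(2^jt)\|_c$. Both $\beta$ and $g$ are strictly increasing, and
\begin{equation}\label{q0}
\beta(q_0)=\frac{1+\nu}p,\qquad p\,g(q_0)=\frac{n+\mu}2p-\sigma\kappa-1-\nu .
\end{equation}
The assumptions on $p$ therefore read
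\begin{equation}\label{dict}
\begin{aligned}
p>p_K&\iff q_0>p,&\qquad p>p_S&\iff g(q_0)>0,\\
p>p_R&\iff h(q_0)<1,& p>p_*&\iff g(p+1)>0.
\end{aligned}
\end{equation}
We also put
\[h_0=h\big(\tfrac{p+1}p\big)=-h(p+1),\qquad\Lambda_0=\Lambda\big(\tfrac{p+1}p,p+1\big)=\frac{2h_0}\sigma=2-(p-1)\beta(p+1).\]

\begin{lemma}\label{corner}
If \eqref{H} holds and $q_0>p+1$, then $g(p+1)>0$.
\end{lemma}

\begin{proof}
Suppose that $q_0>p+1$ and $g(p+1)\le0$. Then $\frac\mu2+h_0\le\beta(p+1)<\frac{1+\nu}p$. Since $h_0=\sigma(1-\frac{p-1}2\beta(p+1))$, it follows that
\[p\big(\mu+\sigma(1-\nu)\big)<(1+\nu)(2-\sigma).\]
Using $p>1$, we get $2\sigma<2+2\nu-\mu=3-|\mu-1|$. Using $\mu+\sigma(1-\nu)\ge1$, we get $p<2$, and hence $n=\sigma\kappa q_0/p>2(p+1)/p>3$. So \eqref{H} fails.
\end{proof}

In the next two lemmas $p<p_E$, that is, $\Lambda_0<2$. Then $(\frac{p+1}p,p+1)$ is admissible, by \eqref{adm}(a) if $h_0\le1$ and by \eqref{adm}(b) otherwise. We fix the time exponent
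\[a=\infty\ \text{ if }q_0>p+1,\qquad a=p\ \text{ if }q_0\le p+1 .\]
In the second case $\beta(p+1)>1/p$ by \eqref{q0}, so
\begin{equation}\label{L0}
\Lambda_0<1+1/p\qquad\text{and}\qquad t^{1-\Lambda_0}\in L^p(0,4).
\end{equation}
In both cases, convolution with $t^{1-\Lambda_0}$ maps $L^{a/p}$ into $L^a$ on bounded intervals.

\begin{lemma}\label{conv}
Let $p<p_E$. Then energy solutions are unique. Moreover, there is $c_0>0$, independent of $J$, with the following property. If $\|S_ju^{(m)}\|_{L^a(I,L^{p+1})}\le c_0$ for all $m$ and all $j\le J$, then $u^{(m)}$ converges in $L^a([1,2^{J+1}],L^{p+1})$ to an energy solution.
\end{lemma}

\begin{proof}
By Proposition \ref{lin} and scaling,
\[\|K(t,s)\|_{\frac{p+1}p\to p+1}\le C_T(t-s)^{1-\Lambda_0},\qquad1\le s<t\le T.\]
By the singular Gronwall inequality, \eqref{int} has at most one solution in $L^\infty([1,T],L^{p+1})$. Energy solutions lie in this class and satisfy \eqref{int}, so they are unique.

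Let $M_j(u)=\|S_ju\|_{L^a(I,L^{p+1})}$. By \eqref{piece} and Proposition \ref{lin}, there is $A>0$ such that
\[M_j(Fu-Fv)\lesssim\sum_{k\le j}2^{A(j-k)}\big(M_k(u)+M_k(v)\big)^{p-1}M_k(u-v).\]
For small $c_0$ the iterates are therefore Cauchy in the norm $\sup_{j\le J}2^{-(A+1)j}M_j$. Their limit $u$ solves \eqref{int} up to $T=2^{J+1}$.

Since $u^{\lin}$ is bounded in $H^\sigma\subset L^{p+1}$ on $[1,T]$, the function $y=\|u\|_{p+1}\in L^a(1,T)$ satisfies
\[y(t)\le C+C\int_1^t(t-s)^{1-\Lambda_0}y(s)^p\,ds .\]
We claim that $y$ is bounded. Only the case $a=p$ needs an argument. If $y\in L^{a_1}$ with $a_1\ge p$, Young's inequality gives $y\in L^{a_2}$ whenever $1/a_2>p/a_1-(2-\Lambda_0)$. By \eqref{L0} this lowers $1/a_1$ by a fixed amount, so we reach $L^\infty$ in finitely many steps.

By uniqueness, the local solution from Proposition \ref{loc} coincides with $u$. Its energy is nonincreasing and $y$ is bounded, so it stays bounded in $H^\sigma\times L^2$. Hence it extends to $[1,T]$.
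\end{proof}

The next lemma is the main estimate. Let $\max\{p_K,p_R\}<p<p_E$. If $q_0>p+1$, take $q=p+1$. Otherwise take any $q\in(p,q_0)$ with $h(q)<1$. With $r_*=\frac{2n}{n+2}$, so that $h(r_*)=1$, set
\[b=\begin{cases}pr_*&\text{if }h_0>1\text{ and }h(q)>-1,\\ p+1&\text{otherwise,}\end{cases}\qquad N_j(u)=\|S_ju\|_{L^a(I,L^q\cap L^b)}.\]

\begin{lemma}\label{main}
We have $q\le p+1\le b$. For every real $\delta<\min\{g(q),\,dp/q-\kappa\}$,
\[N_j(u^{\lin})\lesssim2^{-\delta j}\|u_1\|_{\A},\qquad N_j(Fu)\lesssim\sum_{k\le j}2^{-\delta(j-k)}N_k(u)^p .\]
\end{lemma}

\begin{proof}
We first show that $q/p\le b'$, and that for each $c\in\{q,b\}$ there are $r_1,r_2\in[q/p,b/p]\subset[1,2]$ such that
\begin{equation}\label{pairs}
(r_1,c)\text{ and }(r_2,c)\text{ are admissible},\qquad\Lambda(r_1,c)\le\Lambda_0,\qquad r_2\le c' .
\end{equation}
The inequality $q/p\le b'$ is clear when $b=p+1$.

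\emph{Case $h_0\le1$.} Take $r_1=r_2=\frac{p+1}p$ if this number is less than $c$. Otherwise $c=q<2$, and we take $r_1=r_2$ slightly less than $q$. In both situations \eqref{adm}(a) applies.

\emph{Case $h_0>1$, $h(q)\le-1$.} Take $r_1=r_2=\frac{p+1}p$ and apply \eqref{adm}(b).

\emph{Case $h_0>1$, $h(q)>-1$.} Now $\frac{p+1}p<r_*<q<r_*'$ and $b>p+1$. Hence
\[\Lambda(r_*,q)\le\Lambda(r_*,b)=d(p-1)/b<\Lambda_0 .\]
For $c=q$, take $r_1=r_2=r_*$ and apply \eqref{adm}(a). For $c=b$, take $r_1=r_*$, apply \eqref{adm}(b), and take $r_2=b'$. The pair $(b',b)$ is admissible because $\Lambda+\Gamma=-\frac1\sigma h(b)-(1-\frac1\sigma)h(r)$ is increasing in $r\in[b',r_*]$. Finally $q/p\le b'$, since
\[\frac pq+\frac1b-1>\frac p{r_*'}+\frac1{pr_*}-1=(p-1)\Big(1-\frac{p+1}{pr_*}\Big)>0 .\]

Now let $s\in I$ and $\|f\|_{L^{q/p}\cap L^{b/p}}\le1$. For $t\le4$, Proposition \ref{lin}(i) with $r_1$ gives $\|K(t,s)f\|_c\lesssim(t-s)^{1-\Lambda_0}$. For $t\ge4$ we use part (ii) with $r_2$ and part (iii) with $r=q/p$. Both pairs have $\Gamma=h(c)$, so
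\begin{equation}\label{far}
t^{\beta(c)}\|K(t,s)f\|_c\lesssim\big(t^{-g(c)}+t^{\kappa-dp/q}\big)\ln^2t\lesssim t^{-\delta}.
\end{equation}
Inserting these bounds in \eqref{piece} gives the estimate for $Fu$. They also give the estimate for $u^{\lin}$, except when $a=\infty$ and $j\le1$. In that case $q=b=p+1$, and we use the energy estimate and $H^\sigma\subset L^{p+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
\emph{Step 1: $p_R<p<p_E$.} By \eqref{dict} we can choose $q$ as above with $g(q)>0$. Lemma \ref{main} then holds with some $\delta>0$. For small $\epsilon$, induction gives $\sup_jN_j(u^{(m)})\le C\epsilon$ for all $m$. Lemma \ref{conv} provides the global solution.

\emph{Step 2: $p=p_R$.} Here $q_0=r_*\in(p,2)$, $a=p$ and $g(r_*)>0$. In particular $n\ge3$ and $\mu>2$. The linear part is controlled in $L^{r_*}$, which is borderline for \eqref{far}. We therefore place the nonlinear part in $L^q$ with $q<r_*$, using a small amount of regularity.

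Let $b=\max\{p+1,pr_*\}$. As in Lemma \ref{main}, we have $r_*/p\le b'$, and \eqref{pairs} holds for $c=b$ with $r_1=b/p$ and $r_2=b'$. Fix $\eta>0$ so small that Proposition \ref{lin}(iv) applies to these pairs and $\Lambda_0+\eta/\sigma<1+1/p$. Put $Y=L^{r_*}\cap B^\eta_b$. Parts (iv) and (v) of that proposition, together with part (iii) for $r=1$, give some $\delta>0$ with
\begin{equation}\label{linY}
\|S_ju^{\lin}\|_{L^p(I,Y)}\lesssim2^{-\delta j}\epsilon .
\end{equation}

For $r<r_*$ close to $r_*$, the exponent $pr$ lies in $(r_*,b]$ and stays away from $r_*$. We interpolate $\|w(\cdot+y)-w\|_{pr}$ between $L^{r_*}$ and $L^b$ and apply H\"older's inequality. This gives $\||w|^p\|_{B^{\eta'}_r}\lesssim\|w\|_Y^p$, with $\eta'>0$ independent of $r$.

Fix $r<q<r_*$ so close to $r_*$ that
\[q>\max\{p,r_*/p\},\qquad g(q)>0,\qquad\Lambda(r,q)+h(q)<1+\eta'/\sigma .\]
Summing \eqref{dy}, we obtain for $s\in I$ and $t\ge s$
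\[t^{\beta(q)}\|K^{\hi}(t,s)|w|^p\|_q\lesssim t^{-g(q)}\|w\|_Y^p .\]

Let $\widetilde N(v)=\sup_j\|S_jv\|_{L^p(I,L^q\cap B^\eta_b)}$ and $u=u^{\lin}+v$. We estimate \eqref{piece} in $L^p(I,L^q\cap B^\eta_b)$, decreasing $\delta$ if necessary. Note that $L^q\cap B^\eta_b\subset Y$. By the last display and Proposition \ref{lin}(iv), the high frequencies contribute at most $C2^{-\delta(j-k)}(\epsilon+\widetilde N(v))^p$.

For the low frequencies, write $|u|^p=f_1+f_2$ with $0\le f_1\lesssim|u^{\lin}|^p$ and $0\le f_2\lesssim|v|^p$. Estimating $f_2$ in $L^{q/p}$, as in \eqref{far}, gives $C2^{-\delta(j-k)}\widetilde N(v)^p$. We estimate $f_1$ in $L^{r_*/p}$. The two exponents in \eqref{far} are then $-g(c)<0$ and $0$, so no logarithm occurs. By \eqref{linY}, $f_1$ contributes at most $C2^{-\delta pk}\epsilon^p$. Summing over $k$, we find
\[\widetilde N\big(F(u^{\lin}+v)\big)\lesssim\epsilon^p+\widetilde N(v)^p .\]
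Thus $\widetilde N(u^{(m)}-u^{\lin})\le\epsilon$ for all $m$ when $\epsilon$ is small, and Lemma \ref{conv} applies.

\emph{Step 3: $p=p_E$.} The energy inequality, Sobolev's inequality and continuity give $\|u_t\|_2+\|u\|_{\dot H^\sigma}\lesssim\epsilon$ as long as $u$ exists. Hence $\|u(t)\|_2\lesssim\epsilon t$. Since $\beta(2)=-1$, the data of $S_ju$ at $t=1$ are $O(\epsilon)$ in $H^\sigma\times L^2$, uniformly in $j$. Proposition \ref{loc}(ii) extends $u$ from $2^j$ to $2^{j+1}$ for every $j$.

\emph{Step 4: the assumption $p>p_*$.} Let $p>p_S$. If $q_0\le p+1$, then $g(p+1)\ge g(q_0)>0$. If $q_0>p+1$ and \eqref{H} holds, Lemma \ref{corner} gives the same conclusion.

Finally, suppose $p_S\le\max\{p_K,p_R\}<\infty$. At $p=\max\{p_K,p_R\}$ we have $q_0\in\{p,r_*\}$, so $g(p+1)>g(q_0)\ge0$. Hence $p_*<\max\{p_K,p_R\}$.
\end{proof}

\section{Proof of the nonexistence results via test functions}\label{test}

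Following \cite{DF}, we use a weight with polynomial decay, $\psi(x)=\langle x\rangle^{-n-1}$. If all derivatives of $w$ are $O(\psi)$, then $(-\Delta)^\sigma w=O(\psi)$. Indeed, for large $N$ the kernel of $|\xi|^{2\sigma}\langle\xi\rangle^{-2N}$ is $O(\langle x\rangle^{-n-2\sigma})$, and $\psi*\psi\lesssim\psi$.

A \emph{weak solution} on $[1,T)$ is a function $u$ such that $|u|^p\psi$ is integrable on compact time intervals and
\begin{equation}\label{weak}
\iint|u|^pw+\int u_1w(1)=\iint u\,L^*w,\qquad L^*w=w_{tt}-\big(\tfrac\mu tw\big)_t+(-\Delta)^\sigma w.
\end{equation}
Here $w$ is any smooth function whose time support is compact in $[1,T)$ and whose derivatives of all orders are $O(\psi)$.

Fix a smooth $\varphi$ with $0\le\varphi\le1$, $\varphi=1$ on $[0,1]$, $\varphi=0$ on $[2,\infty)$ and $|\varphi'|+|\varphi''|\lesssim\varphi^{1/p}$. For $R\ge1$ let $w_R=t^\nu\varphi(t/R^\sigma)\psi(x/R)$. Since $(t^\nu)''=\mu(t^{\nu-1})'$, we have
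\[|L^*w_R|\lesssim R^{-2\sigma}t^\nu\varphi(t/R^\sigma)^{1/p}\psi(x/R).\]
Note that $n+\sigma(1+\nu)-2\sigma p'=n-\sigma\kappa$. By Young's inequality, every global weak solution satisfies
\begin{equation}\label{tf}
\frac12\iint|u|^pw_R+\int u_1\psi(x/R)\,dx\le CR^{n-\sigma\kappa}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmN}(i) and (iv)]
If $\sigma\kappa>n$, letting $R\to\infty$ in \eqref{tf} contradicts $\int u_1>0$. If $\sigma\kappa=n$, then \eqref{tf} gives $u\in L^p(t^\nu dx\,dt)$. The functions $t^{-\nu}L^*w_R$ are bounded in $L^{p'}(t^\nu dx\,dt)$ and tend to zero uniformly, hence weakly. So \eqref{weak} gives $\int u_1\le0$. This proves (i).

For (iv), test with $\varphi((t-1)/R^\sigma)\psi(x/R)$ for small $R$. The same computation gives
\[\int u_1\psi(x/R)\,dx\lesssim R^{n-\sigma\frac{p+1}{p-1}}.\]
If $p>p_E$, choose $m$ with $\sigma\frac{p+1}{p-1}<m<\frac n2$. The bound fails as $R\to0$ for $u_1=\epsilon|x|^{-m}\mathbf 1_{|x|\le1}\in\A$.
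\end{proof}

\begin{proof}[Proof of Theorem \ref{thmN}(ii) and (iii)]
Here $p_K<p<p_E$. Suppose that $u$ is a global energy solution with $\|u_1\|_{\A}\le1$. By \eqref{tf},
\begin{equation}\label{mass}
\int_1^{R^\sigma}\!\!\int t^\nu|u|^p\psi(x/R)\,dx\,dt\le CR^{n-\sigma\kappa},\qquad R\ge1,
\end{equation}
with $C$ independent of $u_1$.

\emph{Step 1: oscillating test functions.} Let $\hat\phi\in C_c^\infty(\R^n\setminus\{0\})$, $\lambda\ge1$ and $\ell=\lambda^{\sigma-1}$. Define a solution of $Lz=0$ by
\[z(1,x)=\lambda^{n/2}\phi(\lambda x),\qquad\hat z(t,\xi)=\frac{t^\rho H^+_{|\rho|}(t\omega)}{H^+_{|\rho|}(\omega)}\,\hat z(1,\xi).\]
By (A1), for $\omega\gtrsim1$ this multiplier is $e^{i(t-1)\omega}\Os(t^{-\mu/2})$, and its time derivative is $e^{i(t-1)\omega}\Os(\omega t^{-\mu/2})$. Lemma \ref{ker} gives
\begin{equation}\label{z}
|z|+\lambda^{-\sigma}|z_t|\lesssim t^{-\mu/2}(t\ell)^{-n/2}\Big\langle\frac x{t\ell}\Big\rangle^{-N},\qquad t\ge\tfrac32 .
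\end{equation}
The pairing $\Omega(t)=t^\mu\int(u_tz-uz_t)\,dx$ satisfies
\[\Omega(1)=\int u_1z(1)\,dx,\qquad\Omega'(t)=t^\mu\int|u|^pz\,dx.\]

The corresponding pairing for $u^{\lin}$ is constant, and $(z,z_t)$ is bounded in $L^2\times H^{-\sigma}$ uniformly in $\lambda$. For small data, Proposition \ref{loc}(ii) therefore gives
\begin{equation}\label{short}
|\Omega(t)-\Omega(1)|\lesssim\|u_1\|_2^p,\qquad1\le t\le2 .
\end{equation}
Fix $\chi\in C_c^\infty(\frac32,2)$ with $\chi\ge0$ and $\int\chi=1$, and let $\overline\Omega(T)=\int\chi(\tau)\Omega(T\tau)\,d\tau$. Integrating by parts in time, we get
\begin{equation}\label{avg}
|\overline\Omega(T)|\lesssim T^{\mu-1}\int_{3T/2}^{2T}\!\int|u|\,(|z|+|z_t|)\,dx\,dt,\qquad T\ge1 .
\end{equation}

\emph{Step 2: for $p<p_S$ the pairing tends to zero.} Put
\[\vartheta=\sigma\kappa+1+\nu-\frac{n+\mu}2p>0,\qquad\alpha=\sigma\kappa+\nu-\frac{n+\mu}2 .\]
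Then $\alpha-\vartheta=\frac{n+\mu}2(p-1)-1>0$, because $p>1+2\sigma/n$. We also have
\begin{equation}\label{half}
\sigma\kappa>n/2 .
\end{equation}
Indeed, if $(n+\mu)(p-1)<4$, then $\kappa>n/2$. Otherwise $\vartheta>0$ gives $\sigma\kappa>\frac{n+\mu}2+1-\nu$.

By \eqref{z} and \eqref{mass} with $R=2T\ell$,
\[\int_T^{2T}|\Omega'|\,dt\lesssim T^{\mu/2-\nu}(T\ell)^{n/2-\sigma\kappa}=\ell^{n/2-\sigma\kappa}T^{-\alpha},\qquad T\ge2 .\]
So $\Omega$ has a limit at infinity. For fixed $\lambda$, the same two bounds, \eqref{avg} and H\"older's inequality give
\[|\overline\Omega(T)|\le C_\lambda T^{\frac{\mu-n}2-1}\,T^{\frac{n-\sigma\kappa-\nu}p}\,T^{\frac{n+1}{p'}}=C_\lambda T^{-\vartheta/p}.\]
The limit is therefore zero, and
\begin{equation}\label{tail}
|\Omega(T)|\le C\ell^{n/2-\sigma\kappa}T^{-\alpha},\qquad T\ge2,
\end{equation}
with $C$ independent of $\lambda$ and $u_1$.

\emph{Step 3: part (ii) for $p<p_S$.} Choose $0\le\zeta\in C_c^\infty$ and $\phi$ with $\int\zeta\phi=1$. Let $u_1=\epsilon\lambda^{n/2}\zeta(\lambda x)$, so that $\|u_1\|_{\A}\lesssim\epsilon$ and $\Omega(1)=\epsilon$. If the solution is global, \eqref{short} and \eqref{tail} give
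\[\epsilon\lesssim\epsilon^p+\ell^{n/2-\sigma\kappa}.\]
By \eqref{half}, this is false if we take $\epsilon$ small and then $\lambda$ large.

\emph{Step 4: part (ii) for $p<p_R$.} Keep $\zeta$ and $\phi$, and put $R=\lambda^\sigma=\lambda\ell$. With sums over $k\in\mathbb Z^n$, $|k|\le\lambda$, let
\[u_1=\epsilon\sum_k\zeta\big(\lambda(x-\ell k)\big),\qquad Z(t,x)=\lambda^{-n/2}\sum_kz(t,x-\ell k).\]
There are about $\lambda^n$ bumps, of width $1/\lambda$ and spacing $\ell\gg1/\lambda$. Hence $u_1/\epsilon$ and $Z(1)$ are bounded in $L^1\cap L^\infty$, and $|\int u_1Z(1)|\gtrsim\epsilon$ for large $\lambda$.

Define $\Omega$ with $Z$ in place of $z$. Then \eqref{short} and \eqref{avg} still hold, and so $|\overline\Omega(1)|\gtrsim\epsilon$ for small $\epsilon$. On the other hand, for $\frac32\le t\le2$, \eqref{z} gives
\[|Z|+|Z_t|\lesssim R^{1-n/2}\sum_k\langle x/\ell-k\rangle^{-n-1}\lesssim R^{1-n/2}\psi(x/R).\]
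By \eqref{avg}, \eqref{mass} and H\"older's inequality,
\[\epsilon\lesssim R^{1-\frac n2}\,R^{\frac{n-\sigma\kappa}p}\,R^{\frac n{p'}}=R^{\frac{n+2}2-\frac{\sigma\kappa}p}.\]
The exponent is negative because $p<p_R$. This is a contradiction for large $\lambda$.

\emph{Step 5: part (iii).} We have $g(q_0)=-\vartheta/p<0$. Since $g$ is increasing, Lemma \ref{corner} forces $q_0\le p+1$, so $a=p$. Fix $\gamma$ with $\vartheta<p\gamma<\alpha$. Take $q<q_0$ so close to $q_0$ that Lemma \ref{main} holds with $\delta=-\gamma$.

Let $J$ be the largest integer with $\epsilon2^{\gamma J}\le c_1$, where $c_1>0$ is small and independent of $\epsilon$. For $j\le J$,
\[\sum_{k\le j}2^{\gamma(j-k)}(\epsilon2^{\gamma k})^p\lesssim c_1^{p-1}\epsilon2^{\gamma j}.\]
Hence all iterates satisfy $N_j(u^{(m)})\le C\epsilon2^{\gamma j}$ for $j\le J$. By Lemma \ref{conv} and Fatou's lemma, so does $u$.

Take $\lambda=1$ and choose $\phi$ with $\int v_0\phi\ne0$, which is possible by density. For $T=2^j$, H\"older's inequality and Lemma \ref{ker} give
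\[\int_T^{2T}|\Omega'|\,dt\lesssim T^{1+\frac{n+\mu}2-\frac{np}q-p\beta(q)}N_j(u)^p\le T^{-\alpha}N_j(u)^p .\]
The last step holds because the exponent increases with $q$ and equals $-\alpha$ at $q=q_0$. If $u$ is global, we combine this with \eqref{tail} and obtain
\[\epsilon\Big|\int v_0\phi\Big|=|\Omega(1)|\lesssim\epsilon^p\sum_{j<J}2^{(p\gamma-\alpha)j}+2^{-\alpha J}\lesssim\epsilon^p+\epsilon^{\alpha/\gamma}\lesssim\epsilon^p .\]
This is false for small $\epsilon$.
\end{proof}

\section*{Appendix}
\setcounter{proposition}{0}
\renewcommand{\theproposition}{A.\arabic{proposition}}

We write $[x]_+=\max\{x,0\}$, with $1/0=\infty$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. The conjugate exponent of $c$ is $c'$. The norm of $L^c(\R^n)$ is $\|\cdot\|_c$, and $\|\cdot\|_{r\to c}$ is the operator norm from $L^r$ to $L^c$. For $0<\eta<1$, the Besov space $B^\eta_c=B^\eta_{c,\infty}$ has the norm
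\[\|w\|_c+\sup_{|y|\le1}|y|^{-\eta}\|w(\cdot+y)-w\|_c\approx\|w\|_c+\sup_{\lambda\ge1}\lambda^\eta\|P_\lambda w\|_c .\]
We use the following known results.

\begin{itemize}
\item[(A1)] (\cite{Wa}) Let $\gamma\ge0$. For $\tau\lesssim1$ we have $J_\gamma(\tau)=\Os(\tau^\gamma)$, $Y_\gamma(\tau)=\Os(\tau^{-\gamma})$ if $\gamma>0$, and $Y_0(\tau)=\Os(1+|\ln\tau|)$. For $\tau\gtrsim1$, the functions $H^\pm_\gamma=J_\gamma\pm iY_\gamma$ satisfy $H^\pm_\gamma(\tau)=e^{\pm i\tau}\Os(\tau^{-1/2})$ and $|H^\pm_\gamma(\tau)|\gtrsim\tau^{-1/2}$.
\item[(A2)] (\cite{M}) If $1<r<\infty$ and $n|\frac1r-\frac12|\le1$, then $(1+|\xi|^{2\sigma})^{-1/2}e^{\pm i|\xi|^\sigma}$ is a bounded multiplier on $L^r$.
\item[(A3)] (\cite{CW,T}) Let $f\in C^1(\R)$ satisfy $f(0)=0$ and $|f'(u)|\le|u|^\theta$, with $\theta>0$. If $r,r_1,r_2\in(1,\infty)$ and $\frac1r=\frac1{r_1}+\frac1{r_2}$, then
\[\|\langle D\rangle^{1/2}f(u)\|_r\lesssim\||u|^\theta\|_{r_1}\|\langle D\rangle^{1/2}u\|_{r_2}.\]
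\item[(A4)] If $\frac{2(n+2)}n\le m<\infty$ and $\gamma=\frac n2-\frac{n+\sigma}m$, then $\|e^{it|D|^\sigma}f\|_{L^m(\R^{1+n})}\lesssim\|f\|_{\dot H^\gamma}$. This Strichartz estimate follows from Lemma \ref{ker}, \cite{KT}, scaling and Littlewood--Paley theory.
\end{itemize}

The local theory follows the classical scheme for wave equations (see \cite{GV}).

\begin{proposition}\label{loc}
Let $1<p\le p_E$. Consider $Lu=|u|^p$ with data at $t_0\ge1$ of norm at most $R$ in $\mathcal H=H^\sigma\times L^2$.
\begin{itemize}
\item[(i)] If $p<p_E$, an energy solution exists on $[t_0,t_0+\tau]$ with $\tau=\tau(R)>0$.
\item[(ii)] If $R$ is small, an energy solution exists on $[t_0,t_0+1]$, and $(u,u_t)$ differs from the linear evolution by $O(R^p)$ in $\mathcal H$.
\end{itemize}
For these solutions the energy $\frac12\|u_t\|_2^2+\frac12\|u\|_{\dot H^\sigma}^2-\frac1{p+1}\int|u|^pu$ is nonincreasing. Energy solutions are also unique for $p=p_E$.
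\end{proposition}

\begin{proof}
If $n\le2\sigma$, then $H^\sigma\subset L^{2p}$, and a contraction in $C\mathcal H$ proves everything. Let $n>2\sigma$. Put $m(\gamma)=\frac{2(n+\sigma)}{n-2\gamma}$ and
\[m_0=m(\sigma),\qquad m_1=m(\sigma-\tfrac12),\qquad m_2=m(\tfrac12).\]
These exponents exceed $2(n+2)/n$ and satisfy $\frac1{m_2'}=\frac{p_E-1}{m_0}+\frac1{m_1}$. On $[t_0,t_0+\tau]\times\R^n$, with $\tau\le1$, define
\begin{align*}
\|u\|_X&=\|(u,u_t)\|_{L^\infty\mathcal H}+\|u\|_{L^{m_0}}+\|\langle D\rangle^{1/2}u\|_{L^{m_1}}+\|\langle D\rangle^{-1/2}u_t\|_{L^{m_2}},\\
\|u\|_{X_0}&=\|u\|_{L^\infty L^2}+\|u\|_{L^{m_1}}.
\end{align*}
The solution of $Lu=G_1+G_2$ is continuous in $\mathcal H$ and satisfies
\[\|u\|_X\lesssim R+\|G_1\|_{L^1L^2}+\|\langle D\rangle^{1/2}G_2\|_{L^{m_2'}}.\]
Without damping this follows from (A4), duality and the Christ--Kiselev lemma \cite{CK}, with Bernstein's inequality at low frequencies. The damping term is placed in $L^1L^2$ and absorbed by Gronwall's inequality. Applying the estimate to $\langle D\rangle^{-1/2}u$, we get $\|u\|_{X_0}\lesssim\|G_1\|_{L^1L^2}+\|G_2\|_{L^{m_2'}}$ for zero data.

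Cut $f(u)=|u|^p$ smoothly at height $|u|\approx M$. This gives $f=f_1+f_2$ with $|f_1'|\lesssim M^{p-1}$ and $|f_2'(u)|\lesssim M^{p-p_E}|u|^{p_E-1}$. Set
\[B=\tau M^{p-1}+M^{p-p_E}R^{p_E-1}.\]
On the ball $\|u\|_X\le CR$, (A3) and H\"older's inequality show that the Duhamel term is $O(BR)$ in $X$ and has Lipschitz constant $O(B)$ in $X_0$. The ball is complete for the metric of $X_0$, by weak compactness. So a fixed point exists when $B$ is small.

For (i), take $M$ large and then $\tau$ small. For (ii), take $M=R$ and $\tau=1$. If $p=p_E$, any two energy solutions lie in $L^2_{t,x}\cap L^{m_0}_{t,x}\subset L^{m_1}_{t,x}$, and the $X_0$ estimate on short intervals shows that they agree.

For the energy, let $Q$ be an even spatial mollifier. The energy identity for $Qu$ has the source term $\int\langle f(u),Q^2u_t\rangle\,dt$. The increment of $\frac1{p+1}\int|Q^2u|^pQ^2u\,dx$ equals $\int\langle f(Q^2u),Q^2u_t\rangle\,dt$. As $Q$ tends to the identity:
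\begin{itemize}
\item $f_1(Q^2u)\to f_1(u)$ in $L^1L^2$;
\item $\langle D\rangle^{1/2}f_2(Q^2u)\to\langle D\rangle^{1/2}f_2(u)$ weakly in $L^{m_2'}$, by (A3);
\item $\langle D\rangle^{-1/2}Q^2u_t$ converges strongly in $L^{m_2}$.
\end{itemize}
So the two integrals have the same limit, and the energy decreases by $\int\frac\mu t\|u_t\|_2^2\,dt$.
\end{proof}

\end{document}
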